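# SupOU processes, infinite-dimensional state space models and thresholds for the complete regularity of the sampled processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The question whether superpositions of Ornstein–Uhlenbeck type (supOU) processes are strongly mixing is studied for pure-jump noise and continuously distributed decay rates. In continuous time the standard models are shown not to be strongly mixing. After sampling at distance $h$ there are two phase transitions. If jumps occur at a finite rate $\lambda$ and the autocorrelations decay like $t^{-a}$, the sampled process is completely regular ($\beta$-mixing) for $2\lambda h>1$ and is not completely regular for $2\lambda h<1$. In the first case the mixing coefficients are $O(n^{-a})$ up to logarithms, long memory included. If the Lévy measure has index $b\in(0,2)$ at the origin, the sampled process is completely regular for $b<2a$ and is not even strongly mixing for $b>2a$.

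*Keywords:* complete regularity; controllability; long memory; sampling; state space representation; strong mixing; supOU process

## 1. Introduction

SupOU processes were introduced by Barndorff-Nielsen [1]. They differ from Ornstein–Uhlenbeck type processes in that every jump of the noise decays at its own random rate. This allows one to choose the marginal law and the autocorrelation function separately and to model long memory. They have become a standard model for stochastic volatility and have been extended to several dimensions [2, 3].

For models with a finite-dimensional state, mixing is well understood. Ornstein–Uhlenbeck type processes are treated in [12] and multivariate CARMA processes in [11]. Schlemm and Stelzer [15] proved complete regularity for the innovations of sampled CARMA processes. SupOU processes are known to be mixing in the sense of ergodic theory [7], which gives consistency of moment estimators [16]. Curato and Stelzer [6] point out that such processes typically have no suitable Markovian representation from which strong mixing could be derived. They establish weak dependence instead, which controls Lipschitz functionals. The limit theorems with dependent increments in [10] suggest that strong mixing can fail, but they concern Gaussian noise or, in the notation of the abstract, the range $b>1+a$. To our knowledge the question of strong mixing has remained open even for the basic model, in which the marginal law and the law of the decay rates are both gamma distributions.

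We show that this model is not strongly mixing in continuous time. Its sampled version is completely regular if a sampling interval contains on average more than half a jump, and is not if it contains less. For noise of infinite activity we find a second threshold, which compares the activity of the small jumps with the length of the memory.

The positive results build on the idea of [15]. There the sampled process is written as a linear system driven by i.i.d. variables. Controllability, verified through a Vandermonde determinant, supplies an absolutely continuous component, and this gives complete regularity. The state of a supOU process is infinite-dimensional and cannot be steered to a given value. We therefore control only the output, and do so for all future times. The Vandermonde argument survives, but the lower bound it gives for the controllability matrix is far too small. The main step is to improve it to a subexponential one.

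Several other ideas are borrowed. Hiding the past in a shift of the future noise is classical for linear processes [9, 13]. Counting parameters per observation is familiar from sampling theory [17], and we make it rigorous by means of the information dimension rate [8]. That a determinant bound leaves room for only a few small singular values is known from spectral theory [5]. Holding a few points in reserve is the sprinkling device of percolation theory, and iterated medians appear in [14].

Section 2 describes the driving noise. Section 3 introduces supOU processes and their state space structure. The mixing results and some examples are given in Section 4, and Section 5 contains the proofs.

Throughout, $|\cdot|$ is the Euclidean norm and $A^{\mathrm T}$ is the transpose of $A$. The distance between two laws is $\sup_B|\mu(B)-\mu'(B)|$. The letter $C$ denotes a positive constant which may depend on the model and may change from line to line. We write $f\asymp g$ if $f/g$ is bounded away from zero and infinity.

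## 2. Pure-jump Lévy bases

Let $\pi$ be a probability measure on $(0,\infty)$ and $\nu$ a Lévy measure on $\mathbb R$. Let $N$ be a Poisson random measure with intensity $\mathfrak m=\pi(\mathrm d\xi)\,\mathrm du\,\nu(\mathrm dx)$ on $(0,\infty)\times\mathbb R\times\mathbb R$, and put $\tilde N=N-\mathfrak m$. We call an atom $(\xi,u,x)$ of $N$ a *point* with decay rate $\xi$, birth time $u$ and size $x$.

**Definition 2.1.** The centered *pure-jump Lévy basis* with characteristics $(\nu,\pi)$ is the random measure $\Lambda(\mathrm d\xi,\mathrm du)=\int x\,\tilde N(\mathrm d\xi,\mathrm du,\mathrm dx)$.

**Assumption L1.** The Lévy measure satisfies $0<\int x^2\,\nu(\mathrm dx)<\infty$.

We write $\lambda=\nu(\mathbb R)\in(0,\infty]$ for the jump rate and $\bar\nu(\varepsilon)=\nu(\{|x|>\varepsilon\})$. Centering has no effect on mixing properties. For functions $f$ with values in a Hilbert space we use the standard inequalities
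$$
\mathbb E\Big(\int\|f\|\,\mathrm dN\Big)^p\le\int\|f\|^p\,\mathrm d\mathfrak m\quad(0<p\le1),\qquad
\mathbb E\Big\|\int f\,\mathrm d\tilde N\Big\|^p\le C\int\|f\|^p\,\mathrm d\mathfrak m\quad(1\le p\le2).\tag{2.1}
$$

## 3. SupOU processes and state space models

**Assumption P1.** The measure $\pi$ has a lower semicontinuous density, and $\int\xi^{-1}\pi(\mathrm d\xi)<\infty$.

Assumptions L1 and P1 are in force in the rest of the paper.

**Definition 3.1.** The *supOU process* driven by $\Lambda$ is
$$
X(t)=\int_{\{u\le t\}}x\,\mathrm e^{-\xi(t-u)}\,\tilde N(\mathrm d\xi,\mathrm du,\mathrm dx),\qquad t\in\mathbb R .
$$

It is strictly stationary, with autocorrelation function
$$
R(t)=\frac{\int\xi^{-1}\mathrm e^{-\xi t}\,\pi(\mathrm d\xi)}{\int\xi^{-1}\,\pi(\mathrm d\xi)},\qquad t\ge0 .
$$
If $\pi((0,\varepsilon])\asymp\varepsilon^{1+a}$ as $\varepsilon\to0$, summation over dyadic intervals gives $R(t)\asymp t^{-a}$. The process then has long memory for $a\le1$.

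The *state* at time $t$ lists the decay rates and current values of all points born so far:
$$
\mathcal X(t)=\{(\xi,x\mathrm e^{-\xi(t-u)}):(\xi,u,x)\text{ is a point with }u\le t\}.
$$
Each value decays linearly, and the output $X(t)$ is their compensated sum. In continuous time the state is observable from either side.

**Theorem 3.2.** *Assume that $\int\xi^3\pi(\mathrm d\xi)<\infty$. For every $T$, the state $\mathcal X(T)$ is almost surely a function of $(X(t))_{t\le T}$, and also of $(X(t))_{t\ge T}$.*

For $h>0$ the sampled process $X^{(h)}$ is given by $X_n=X(nh)$, $n\in\mathbb Z$. A point *belongs to cell $k$* if $(k-1)h<u\le kh$. Its *mark* is then
$$
(c,r)=\big(x\mathrm e^{-\xi(kh-u)},\ \mathrm e^{-\xi h}\big),
$$
and we call $c$ its *amplitude*. The next lemma exhibits the i.i.d. input of the sampled system.

**Lemma 3.3.** *A point in cell $k$ with mark $(c,r)$ contributes $cr^{n-k}$ to $X_n$ for $n\ge k$, and nothing for $n<k$. The marks in the different cells form i.i.d. Poisson processes on $(\mathbb R\setminus\{0\})\times(0,1)$. Their intensity has total mass $\lambda h$ and a lower semicontinuous density.*

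No smoothness of $\nu$ is required, because the birth time randomizes the amplitude.

## 4. Complete regularity of a sampled supOU process

For a stationary process in discrete or continuous time, let $\mathscr F_-$ be generated by its values up to time $0$ and $\mathscr F_t^+$ by its values from time $t$ on. Put
$$
\alpha(t)=\sup_{A\in\mathscr F_-,\,B\in\mathscr F^+_t}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|,\qquad
\beta(t)=\mathbb E\sup_{B\in\mathscr F_t^+}|\mathbb P(B\mid\mathscr F_-)-\mathbb P(B)|.
$$
The process is *strongly mixing* if $\alpha(t)\to0$ and *completely regular* if $\beta(t)\to0$. Both coefficients are non-increasing, and $\alpha\le\min(\beta,1/4)$; see [4].

We begin with continuous time. The following result covers every model whose autocorrelations decay more slowly than exponentially, subject to the moment condition of Theorem 3.2.

**Theorem 4.1.** *Assume that $\int\xi^3\pi(\mathrm d\xi)<\infty$. If $\lambda<\infty$, or if $\pi((0,\varepsilon])>0$ for all $\varepsilon>0$, then $X$ satisfies $\alpha(t)=1/4$ for all $t>0$.*

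In the next two theorems the coefficients refer to $X^{(h)}$. A jump carries two real parameters, so a sampling interval receives $2\lambda h$ new parameters on average, while one number is observed.

**Theorem 4.2.**

(i) *If $2\lambda h<1$, then $\beta(n)\ge1-2\lambda h$ for all $n$. In particular, $X^{(h)}$ is not completely regular.*

(ii) *Let $2\lambda h>1$ and $R(t)=O(t^{-a})$ for some $a>0$. Assume that $\lambda<\infty$ or, more generally, that $\int|x|^p\nu(\mathrm dx)=O(p^{-K})$ as $p\to0$ for some $K\ge0$. Then $X^{(h)}$ is completely regular, and*
$$
\beta(n)=O\big(n^{-a}(\log n)^{C}\big).
$$

The more general condition admits, for instance, the Lévy measure of a gamma process. The exponent $a$ is optimal. Indeed, if $X(0)$ has moments of all orders, Davydov's covariance inequality [4] gives $R(nh)\le C_\varepsilon\,\alpha(n)^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$. If moreover $R(t)\asymp t^{-a}$, both $\alpha(n)$ and $\beta(n)$ are therefore $n^{-a+o(1)}$.

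When small jumps are abundant there is no shortage of parameters. A different obstruction then appears, because many small and slowly decaying jumps may add up to a detectable trend.

**Theorem 4.3.**

(i) *Assume that $\bar\nu(\varepsilon)/\log(1/\varepsilon)\to\infty$ as $\varepsilon\to0$, that $R(t)=O(t^{-a})$, and that $\int|x|^p\nu(\mathrm dx)<\infty$ for some $p\in(0,2]$ with $p<2a$. Then, for every $h>0$, the process $X^{(h)}$ is completely regular, and*
$$
\beta(n)=O\big(n^{-(a-p/2)/\max(1,p)}\big).
$$

(ii) *Assume that $\bar\nu(\varepsilon)\asymp\varepsilon^{-b}$ and $\pi((0,\varepsilon])\asymp\varepsilon^{1+a}$ as $\varepsilon\to0$, where $0<2a<b<2$. Then $X^{(h)}$ is not strongly mixing for any $h>0$.*

The positive results make the limit theory of mixing sequences [4] available for supOU data. For example, whenever the above bounds are summable, the central limit theorem holds for every bounded measurable function of finitely many consecutive observations. For the usual parametric models the results read as follows.

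**Corollary 4.4.** *Let $\pi$ be a gamma distribution with shape parameter $1+a>1$. Then $X$ is not strongly mixing in continuous time, and the following hold.*

(i) *If the marginal law is a centered gamma distribution, then $X^{(h)}$ is completely regular with $\beta(n)=n^{-a+o(1)}$ for $2\lambda h>1$. It is not completely regular for $2\lambda h<1$.*

(ii) *If $\bar\nu(\varepsilon)\asymp\varepsilon^{-b}$ with $0<b<2$, then $X^{(h)}$ is completely regular for $a>b/2$ and is not strongly mixing for $a<b/2$. The critical value is $a=1/4$ for inverse Gaussian marginals and $a=1/2$ for normal inverse Gaussian marginals.*

*Proof.* The measure $\pi$ has all positive moments and satisfies $\pi((0,\varepsilon])\asymp\varepsilon^{1+a}$. In (i), $\nu$ is a multiple of an exponential distribution. In (ii), use Theorem 4.3, with $b<p<\min(2,2a)$ in the first case. The two named families have $b=1/2$ and $b=1$. ∎

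We do not decide the borderline cases $2\lambda h=1$ and $b=2a$. For $2\lambda h<1$ we rule out complete regularity, but not the weaker property of strong mixing.

## 5. Proofs

Replacing $(\xi,u)$ by $(h\xi,u/h)$ turns $h$ into $1$ and $\nu$ into $h\nu$. We therefore take $h=1$ throughout this section.

### 5.1. Proofs for Section 3

**Proof of Theorem 3.2.** Fix $t_0$, and let $S(t)$ be the contribution to $X(t)$ of the points born up to time $t_0$. On $(t_0,\infty)$ it has mean square derivatives of all orders, and hence a smooth version. Put
$$
L_j(t)=\int_{\{t_0<u\le t\}}\xi^jx\,\mathrm d\tilde N\quad(j=0,1),\qquad
X''(t)=\int_{\{t_0<u\le t\}}\xi^2x\,\mathrm e^{-\xi(t-u)}\,\mathrm d\tilde N .
$$
By the moment assumption, $L_0$ and $L_1$ are Lévy processes and the process $X''$ has bounded variance. Taylor's formula and the stochastic Fubini theorem give
$$
X(t)=S(t)+L_0(t)-\int_{t_0}^tL_1(v)\,\mathrm dv+\int_{t_0}^t(t-v)X''(v)\,\mathrm dv,\qquad t>t_0 .
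$$
Thus $X$ has a càdlàg version whose jumps reveal the pairs $(u,x)$, and hence the increments of $L_0$. The right derivative of $X-L_0$ jumps by $-\xi x$ at time $u$. So the path on an open interval determines the points born in that interval, which proves the first claim.

Now take $t_0=T$. By what was just shown, $(X(t))_{t\ge T}$ determines $(S(t))_{t\ge T}$. The functions $\xi\mapsto\mathrm e^{-\xi t}$, $t\ge0$, are total in $L^2(\xi^{-1}\pi(\mathrm d\xi))$, by uniqueness of Laplace transforms. By the isometry for Poisson integrals, the closed linear span of $(S(t))_{t\ge T}$ therefore contains
$$
\int_{\{u\le T,\ \xi\le y\}}x\,\mathrm e^{-\xi(T-u)}\,\mathrm d\tilde N,\qquad y>0 .
$$
Distinct points have distinct decay rates, so the jumps of this process in $y$ are exactly the elements of $\mathcal X(T)$. ∎

**Proof of Lemma 3.3.** Only the statement about the density needs an argument. We have $c=x\mathrm e^{-\xi\eta}$, where $\eta=k-u$ is uniform on $[0,1)$. Given $\xi$, the amplitudes therefore have intensity
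$$
\frac{\nu(\{x:1<x/c<\mathrm e^{\xi}\})}{\xi|c|}\,\mathrm dc .
$$
This density is lower semicontinuous in $(c,\xi)$ by Fatou's lemma. It remains to multiply by the density of $\pi$ and substitute $r=\mathrm e^{-\xi}$. ∎

### 5.2. Proofs for Section 4

We first prove the negative results in Theorems 4.1 and 4.2.

**Proof of Theorem 4.1.** Fix $T>0$ and $\varepsilon$ with $\pi((0,\varepsilon])>0$. Let $Z_t$ count the points with $u\le t$, $\xi\le\varepsilon$ and $|x|\mathrm e^{\xi u}>\delta$. This is a function of $\mathcal X(t)$. By Theorem 3.2, $Z_0$ is determined by $\mathscr F_-$ and $Z_T$ by $\mathscr F_T^+$. The variables $Z_0$ and $Z_T-Z_0$ are independent and Poisson distributed, and
$$
\mathbb EZ_t=\int_0^\varepsilon\xi^{-1}\varphi(\delta\mathrm e^{-\xi t})\,\pi(\mathrm d\xi),\qquad
\varphi(\delta)=\int\log^+(|x|/\delta)\,\nu(\mathrm dx).
$$
As $\delta\to0$ we have $\varphi(\delta)\to\infty$ and $\varphi(\delta)=O(\delta^{-2})$. Hence
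$$
\liminf_{\delta\to0}\frac{\mathbb EZ_T}{\mathbb EZ_0}\le\liminf_{\delta\to0}\frac{\varphi(\delta\mathrm e^{-\varepsilon T})}{\varphi(\delta)}\le\mathrm e^{2\varepsilon T}.
$$
If $\lambda<\infty$, then $\varphi(\delta)\sim\lambda\log(1/\delta)$ and the ratio tends to one.

Along a sequence $\delta\to0$, the standardized pair $(Z_0,Z_T)$ thus converges to a Gaussian pair. Its correlation is at least $\mathrm e^{-\varepsilon T}$, and equals one if $\lambda<\infty$. Under either hypothesis the correlation can be made arbitrarily close to one. The events $\{Z_0>\mathbb EZ_0\}$ and $\{Z_T>\mathbb EZ_T\}$ then show that $\alpha(T)=1/4$. ∎

**Proof of Theorem 4.2(i).** Since $\lambda<\infty$, we may drop the centering and write $X_n=\sum cr^{n-k}$, summed over the points in cells $k\le n$. Fix $1\le T\le M$ and put $m=M-T+1$.

The vector $(X_T,\dots,X_M)$ has a density. To see this, use the cell counts to select $m$ points in cells $k_i\le0$, and condition on everything except their amplitudes. These have a joint conditional density. They enter the vector through the matrix $(r_i^{n-k_i})_{n,i}$, which is a non-singular Vandermonde matrix up to a scaling of its columns.

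Let $w$ be the mass of the absolutely continuous part of the conditional law of this vector given $\mathscr F_-$. It follows that
$$
\beta(T)\ge1-\mathbb Ew.\tag{5.1}
$$

We bound $\mathbb Ew$ by means of the Shannon entropy $H$. Recall that $H(Z)\le\log(1+\mathbb E|Z|)+C$ for integer-valued $Z$. For a mark $(c,r)$ put $v=1/(1-r)\le1+1/\xi$. Both $|c|$ and $v$ have finite mean. For $\varepsilon<1$, round $c$ and $v$ upwards to multiples $\hat c$ and $\hat v$ of $\varepsilon$, and put $\hat r=1-1/\hat v$. The collection $Q_k$ of rounded marks in cell $k$ satisfies
$$
H(Q_k)\le2\lambda\log(1/\varepsilon)+C .
$$
Since $\sum_{j\ge0}|\hat r^j-r^j|=\hat v-v\le\varepsilon$, we have
$$
\sum_{j\ge0}|\hat c\hat r^j-cr^j|\le\varepsilon(v+|c|+1).
$$
The process $\hat X$ built from the rounded marks therefore satisfies $\mathbb E|X_0-\hat X_0|\le C\varepsilon$. With $X^\varepsilon_n=\lfloor X_n/\varepsilon\rfloor$ this gives $H(X^\varepsilon_0\mid(Q_k)_{k\in\mathbb Z})\le C$.

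The entropy rate of $X^\varepsilon$ is at most $H(Q_0)+H(X_0^\varepsilon\mid(Q_k)_{k\in\mathbb Z})$. Hence
$$
H(X^\varepsilon_T,\dots,X^\varepsilon_M\mid\mathscr F_-)\le H\big(X^\varepsilon_1,\dots,X^\varepsilon_M\mid(X^\varepsilon_n)_{n\le0}\big)\le M\big(2\lambda\log(1/\varepsilon)+C\big).
$$
Conversely, suppose that a law on $\mathbb R^m$ dominates a measure of mass $w'$ with density at most $K$. By concavity, its discretization has entropy at least $w'\log(w'/(K\varepsilon^m))$. For the conditional law, any $w'<w$ is possible. Dividing by $\log(1/\varepsilon)$ and applying Fatou's lemma gives $m\,\mathbb Ew\le2\lambda M$. We insert this in (5.1) and let $M\to\infty$. ∎

We turn to the positive results. For $n\ge1$ write $X_n=S_n+Y_n$, where $S$ is the contribution of the points born up to time $0$ and $Y$ that of the later points. For a real sequence $s$, let $D_T(s)$ be the distance between the laws of $(Y_n+s_n)_{n\ge T}$ and $(Y_n)_{n\ge T}$.

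**Lemma 5.1.** *For every deterministic sequence $d$, we have $\beta(T)\le2\,\mathbb ED_T(S-d)$.*

*Proof.* Replacing $\mathscr F_-$ by the $\sigma$-algebra of all points born up to time $0$ can only increase $\beta(T)$. Given these points, the law of $(X_n)_{n\ge T}$ is at distance $D_T(S-d)$ from that of $(Y_n+d_n)_{n\ge T}$. By convexity, the unconditional law is at distance at most $\mathbb ED_T(S-d)$ from it. ∎

The core of Theorem 4.2(ii) is that a sufficiently small signal can be hidden forever.

**Proposition 5.2.** *Let $1/2<\lambda\le\infty$. If $|s_n|\le\exp(-(\log n)^{21})$ for all $n\ge T$, then $D_T(s)\le C\exp(-(\log T)^2/C)$.*

We prepare the proof by splitting off a convenient component of the noise. Being lower semicontinuous, the density in Lemma 3.3 dominates a step function of integral greater than $1/2$. This function can be taken to be supported on finitely many non-overlapping closed squares in $(\mathbb R\setminus\{0\})\times(0,1)$. By thinning we extract a Poisson process with this intensity. We divide it at random into *primary* points, of rate greater than $1/2$, and *reserve* points, of positive rate.

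All other points contribute an independent summand to $Y$, which can only decrease $D_T$. We ignore them until the proposition is proved, and consider
$$
F_n=\sum_{i:\,1\le k_i\le n}c_ir_i^{\,n-k_i}.
$$
The *skeleton* records the cell, the type and the square of each point. Given the skeleton, the marks $\theta_i=(c_i,r_i)$ are independent and uniform on their squares. On these squares $1/C\le|c|\le C$ and $r\le r_*$ for some $r_*<1$. Fix $\rho\in(r_*,1)$, and put $q=r_*/\rho$ and $z_i=r_i/\rho\le q$.

A cell $\tau$ is a *cut* if
$$
2\,\#\{\text{primary points in the cells }\tau,\dots,n\}\ge n-\tau+1\qquad\text{for all }n\ge\tau.\tag{5.2}
$$
An interval of cells $I=[\tau,\tau')$ is *$\ell$-regular* if the following hold:

- $\tau$ and $\tau'$ are cuts, and $\ell^{10}\le\tau'-\tau\le2\ell^{10}$;
- any $\ell$ consecutive cells of $I$ contain a cut and a reserve point;
- no cell of $I$ contains more than $\ell$ points.

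When working with one such interval we renumber the cells so that $I=[0,L)$. Let $\theta$ be the vector of marks of the points in $I$, and let $F^I(\theta)\in\mathbb R^L$ be their contribution to $(F_n)_{n\in I}$. Put
$$
v_i=\big(z_i^{\,n-k_i}1_{\{n\ge k_i\}}\big)_{n\in I},\qquad v_i'=\partial v_i/\partial z_i .
$$
Our controllability matrix $J=J(\theta)$ has the two columns $v_i$ and $(c_i/\rho)v_i'$ for each point in $I$. It is a weighted Jacobian:
$$
DF^I=\operatorname{diag}(\rho^n)\,J\,W^{-1},\tag{5.3}
$$
where $W$ is diagonal with entry $\rho^{k_i}$ for both coordinates of $\theta_i$. Since $q<1$, the columns of $J$ and their partial derivatives have norm at most $C$.

To bound $J$ from below we need a version of Cartan's estimate.

**Lemma 5.3.** *Let $M\ge1$ and $G(z)=\sum_jg_jz^j$, where $|g_j|\le1$ for all $j$ and $|g_j|\ge\mathrm e^{-M}$ for some $j\le M$. There is a set of at most $CM$ complex numbers such that $|G(z)|\ge(\delta/2)^{CM}$ whenever $|z|\le q$ and $z$ is at distance at least $\delta\in(0,1)$ from this set. Here $C$ depends only on $q$.*

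*Proof.* Fix $q<q_1<q_2<1$. On $\{|z|\le q_2\}$ we have $|G|\le K:=1/(1-q_2)$. By Cauchy's inequality, $|G(z_0)|\ge(q/\mathrm e)^M$ for some $z_0$ with $|z_0|=q$.

For a zero in $\{|z|<q_1\}$, the Blaschke factor of the disc of radius $q_2$ has modulus at $z_0$ bounded away from one. Hence there are at most $CM$ such zeros. Let $B$ be their Blaschke product for the disc of radius $q_1$. In that disc $\log(K/|G/B|)$ is non-negative and harmonic, and at $z_0$ it is at most $CM$. By Harnack's inequality it is at most $CM$ on $\{|z|\le q\}$. Finally, each factor of $B$ has modulus at least $\delta/2$ at the points in question. ∎

**Lemma 5.4.** *Let $\sigma=\exp(-\ell^9)$. There is $\ell_0$ such that, for $\ell\ge\ell_0$ and every skeleton for which $I$ is $\ell$-regular, the smallest eigenvalue of $JJ^{\mathrm T}$ is at least $\sigma^2$ with conditional probability at least $1-\mathrm e^{-\ell/2}$.*

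*Proof. Step 1: a square submatrix.* The cuts divide $I$ into segments of length at most $\ell$. Consider a segment of length $p$ and number its cells $0,\dots,p-1$. By (5.2), its first $\lceil p/2\rceil$ primary points lie in cells $k_i\le2(i-1)$. Take the first $p$ of the columns $v_1,v_1',v_2,v_2',\dots$. Let $\Delta_j$ be the determinant formed by the first $j$ of these columns and the first $j$ rows of the segment, with $\Delta_0=1$.

If $j=2i-1$, expansion along the last column shows that $\Delta_j$ is a polynomial in $z_i$ with leading coefficient $\Delta_{j-1}$. If $j=2i$, the minor of $(v_i,v_i')$ in rows $n<n'$ equals
$$
(n'-n)\,z_i^{\,n+n'-2k_i-1}\,1_{\{n\ge k_i\}} .
$$
The highest power occurs only for $(n,n')=(j-2,j-1)$, so the leading coefficient of $\Delta_j$ is $\Delta_{j-2}$. In both cases the degree is at most $2\ell$.

Given $z_1,\dots,z_{i-1}$, the variable $z_i$ has a bounded density. It is therefore at distance at least $\mathrm e^{-\ell}$ from all roots, except with probability $C\ell\mathrm e^{-\ell}$. Outside an event of probability $CL\ell\mathrm e^{-\ell}$, we conclude that $|\Delta_p|\ge\exp(-2\ell^2p)$ for every segment.

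The corresponding columns of $J$ form an $L\times L$ block lower triangular matrix $A$. Taking the factors $c_i/\rho$ into account, a diagonal block of size $p$ has determinant of modulus at least $\exp(-3\ell^2p)$. For large $\ell$ it follows that
$$
\det(AA^{\mathrm T})\ge\exp(-12\ell^{12}),\tag{5.4}
$$
and that the inverse of each diagonal block has norm at most $\exp(4\ell^3)$.

*Step 2: almost null vectors are not confined to the left end.* Let $Q=15\ell^4$ and $M=80\ell^7$. We claim that
$$
|y|=1,\quad|A^{\mathrm T}y|\le\sigma\qquad\Longrightarrow\qquad|y_n|\ge\mathrm e^{-M}\ \text{ for some }n\ge Q.\tag{5.5}
$$
Write $y_{(j)}$ for the part of $y$ in the $j$th segment and $y_{(>j)}$ for the part after it. The triangular structure gives $|y_{(j)}|\le\exp(4\ell^3)(\sigma+C\ell|y_{(>j)}|)$, and so
$$
\sigma+|y_{(>j-1)}|\le\exp(5\ell^3)\big(\sigma+|y_{(>j)}|\big).
$$
At most $Q$ segments meet $[0,Q)$. Iterating over them gives $1\le\exp(75\ell^7)(\sigma+|(y_n)_{n\ge Q}|)$, which implies (5.5) for large $\ell$.

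*Step 3: adding reserve columns.* Start with $\Gamma=AA^{\mathrm T}$, and repeat the following as long as the smallest eigenvalue of $\Gamma$ is less than $\sigma^2$, but at most $14\ell^3$ times. Take a unit eigenvector $y$ for that eigenvalue. Since $\Gamma\ge AA^{\mathrm T}$, (5.5) provides an index $n$. The cells $(n-Q,n]$ contain at least $15\ell^3$ reserve points. Choose one that has not yet been used, with cell $k$, variable $z$ and first column $v$, and replace $\Gamma$ by $\Gamma+vv^{\mathrm T}$.

The choices are made by fixed measurable rules, which look only at the skeleton, the primary marks and the reserve marks already used. Given this information, $z$ still has a bounded density. Moreover,
$$
\langle v,y\rangle=\sum_{j\ge0}y_{k+j}z^j
$$
satisfies the hypotheses of Lemma 5.3, as $n-k<Q\le M$. With $\delta=\mathrm e^{-\ell}$ we obtain $|\langle v,y\rangle|\ge\exp(-C\ell^8)$, except with probability $CM\mathrm e^{-\ell}$. When this inequality holds,
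$$
\frac{\det(\Gamma+vv^{\mathrm T})}{\det\Gamma}=1+v^{\mathrm T}\Gamma^{-1}v\ge\frac{\langle v,y\rangle^2}{\sigma^2}\ge\exp(\ell^9).
$$
By (5.4), $14\ell^3$ such steps would lead to $\det\Gamma\ge\exp(2\ell^{12})$. This is impossible, because $\Gamma\le JJ^{\mathrm T}$ at all times and
$$
\det(JJ^{\mathrm T})\le\big(L^{-1}\operatorname{tr}JJ^{\mathrm T}\big)^L\le(C\ell)^L\le\exp(\ell^{12}).
$$
Outside the exceptional events the procedure therefore stops early, and then $JJ^{\mathrm T}\ge\Gamma$ has no eigenvalue below $\sigma^2$. The exceptional events have total probability at most $C\ell^{11}\mathrm e^{-\ell}\le\mathrm e^{-\ell/2}$. ∎

Because of the weights in (5.3), this bound yields controls that decay along the interval.

**Lemma 5.5.** *Let $\ell$ be large, let $I=[0,L)$ be $\ell$-regular, and let $|s_n|\le\sigma^5\rho^n$ for $n\in I$. Given the skeleton, two copies $\theta,\theta'$ of the marks in $I$ can be coupled so that, with probability at least $1-2\mathrm e^{-\ell/2}$,*
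$$
F^I(\theta')=F^I(\theta)+s\qquad\text{and}\qquad|\theta_i'-\theta_i|\le\rho^{k_i}\ \text{ for all }i .
$$

*Proof.* The law $\mu$ of $\theta$ is uniform on a box of dimension at most $2\ell L$. Let $O$ be the set of interior points of the box at which the smallest eigenvalue of $JJ^{\mathrm T}$ exceeds $\sigma^2/4$. With $\tilde s_n=\rho^{-n}s_n$, define on $O$ the smooth vector field
$$
V=WJ^{\mathrm T}(JJ^{\mathrm T})^{-1}\tilde s .
$$
By (5.3), $DF^I\,V=s$. The norms of $J$ and of its derivatives are bounded by a power of $\ell$, and $|\tilde s|\le\sqrt L\sigma^5$. For large $\ell$ we thus have
$$
|V|\le|W^{-1}V|\le2\sigma^{-1}|\tilde s|\le\sigma^3,\qquad|\operatorname{div}V|\le\ell^C\sigma^{-4}|\tilde s|\le\sqrt\sigma .
$$

Let $E$ be the set of points of the box at distance at least $\sigma$ from its boundary at which the smallest eigenvalue is at least $\sigma^2$. By Lemma 5.4, $\mu(E)\ge1-\mathrm e^{-\ell/2}-\ell^C\sigma$. A trajectory of $V$ starting in $E$ moves by at most $\sigma^3$ in unit time, so it stays in $O$. The time-one map $\Psi$ is injective on $E$ and satisfies
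$$
F^I(\Psi(\theta))=F^I(\theta)+s,\qquad|\Psi(\theta)_i-\theta_i|\le\sigma^3\rho^{k_i}.
$$
By Liouville's formula its Jacobian determinant is at least $\mathrm e^{-\sqrt\sigma}$. Hence the image of $\mathrm e^{-\sqrt\sigma}\mu|_E$ under $\theta\mapsto(\theta,\Psi(\theta))$ has both marginals dominated by $\mu$. Adding the normalized product of the two remainders gives the coupling, which depends measurably on $s$. ∎

**Proof of Proposition 5.2.** We may assume that $T$ is large and that $s_n=0$ for $n<T$.

Consider the random walk $Z$ whose $k$th step is twice the number of primary points in cell $k$, minus one. It has positive drift. The cell following the first time at which $Z$ attains its minimum over $[n-1,\infty)$ is a cut. If none of the cells $n,\dots,n+m-1$ is a cut, then $Z_{n-1+j}\le Z_{n-1}$ for some $j\ge m$. By Chernoff's bound this has probability at most $C\mathrm e^{-m/C}$.

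Put $m(n)=\lceil(\log n)^2/2\rceil$. Except with probability $C\exp(-(\log T)^2/C)$, the following therefore holds for all $n\ge T/2$: the cells $n,\dots,n+m(n)-1$ contain a cut and a reserve point, and cell $n$ contains at most $m(n)$ points. Fix such a skeleton.

Let $\tau_0\le T$ be the first cut from $T/2$ on. Put $\ell_j=\lceil(\log\tau_j)^2\rceil$, and let $\tau_{j+1}$ be the first cut from $\tau_j+\ell_j^{10}$ on. For large $T$ each interval $I_j=[\tau_j,\tau_{j+1})$ is $\ell_j$-regular, and $\ell_{j+1}\le\ell_j+1$. Write $\sigma_j=\exp(-\ell_j^9)$.

We construct two copies of the marks, interval by interval, whose outputs satisfy $F'=F+s$. Before $\tau_0$ the copies are identical. Suppose that Lemma 5.5 has been applied successfully in $I_0,\dots,I_{j-1}$, and let $e_n$, $n\in I_j$, be the contribution of these intervals to $F_n-F_n'$.

The two marks of a point in cell $k\in I_i$ differ by at most $\rho^{k-\tau_i}$. This point therefore contributes at most $C\rho^{n-k}\rho^{k-\tau_i}$ to $|e_n|$. As $I_i$ contains at most $2\ell_j^{11}$ points, we get, for $j\ge1$,
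$$
|e_n|\le C\ell_j^{11}\sum_{i<j}\rho^{\,n-\tau_i}\le C\ell_j^{11}\rho^{\,\ell_{j-1}^{10}}\rho^{\,n-\tau_j}\le\tfrac12\sigma_j^5\rho^{\,n-\tau_j}.
$$
The last inequality is where the subexponential bound of Lemma 5.4 is needed. For $j=0$ we have $e=0$. Furthermore,
$$
\tfrac12\sigma_j^5\rho^{\,n-\tau_j}\ge\exp(-C(\log\tau_j)^{20})\ge|s_n|,\qquad n\in I_j .
$$
Thus Lemma 5.5 applies in $I_j$ to the signal $s+e$, and on success $F'_n=F_n+s_n$ for $n\in I_j$. After a failure we use identical marks.

Given all earlier marks of both copies, the marks of either copy in $I_j$ are uniformly distributed. Hence both copies have the correct law. The probability of a failure is at most $\sum_j2\mathrm e^{-\ell_j/2}\le C\exp(-(\log T)^2/C)$. Averaging over the skeleton completes the proof. ∎

**Proof of Theorem 4.2(ii).** Here $\int|x|\,\nu(\mathrm dx)<\infty$. We may therefore choose $d$ so that $S-d$ is an uncompensated sum over points. Then $|S_n-d_n|$ is bounded by the non-increasing sequence
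$$
S_n^*=\sum_{u\le0}|x|\mathrm e^{-\xi(n-u)} .
$$
By (2.1), for small $p$,
$$
\mathbb E(S_n^*)^p\le\int|x|^p\nu(\mathrm dx)\int\frac{\mathrm e^{-p\xi n}}{p\xi}\,\pi(\mathrm d\xi)\le Cp^{-K-1}R(pn)\le Cp^{-K-1-a}n^{-a}.
$$
Markov's inequality with $p=(\log2n)^{-21}$ gives
$$
\mathbb P\big(S_n^*>\exp(-(\log2n)^{21})\big)\le Cn^{-a}(\log n)^C .
$$
We sum this over $n=2^jT$, $j\ge0$. Except with probability $CT^{-a}(\log T)^C$, the sequence $S-d$ then satisfies the hypothesis of Proposition 5.2. Lemma 5.1 finishes the proof. ∎

For Theorem 4.3(i) the amplitudes alone provide enough control.

**Proposition 5.6.** *If $\bar\nu(\varepsilon)/\log(1/\varepsilon)\to\infty$, then $D_T(s)\le C\big(\sum_{n\ge T}s_n^2\big)^{1/2}$.*

*Proof.* Set $s_n=0$ for $n<T$. The law of $r$ has a positive density on some open interval. The sequences $(r^j)_{j\ge0}$ with $r$ in this interval are total in $\ell^1$, since a power series with bounded coefficients that vanishes on an interval is zero. Approximate $(1,0,0,\dots)$ by a combination of $m$ such sequences, with coefficients $w_i$. By dominated convergence there are disjoint compact intervals $B_1,\dots,B_m\subset(0,1)$, each of positive probability, such that
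$$
\sum_{j\ge0}\kappa_j\le\frac12,\qquad\text{where }\ \kappa_j=\sup_{r_1\in B_1,\dots,r_m\in B_m}\Big|\sum_{i=1}^mw_ir_i^{\,j}-1_{\{j=0\}}\Big| .
$$

Retain a point in cell $k$ with probability $16\eta^2(1-\eta)^2$, where $\eta=k-u$. For each $k\ge1$ and $i\le m$, select among the retained points in cell $k$ with $r\in B_i$ the one with the largest $|x|$, breaking ties by $\xi$. Denote its data by $x_{k,i}$, $c_{k,i}$ and $r_{k,i}$. Then
$$
\mathbb P(|x_{k,i}|\le\varepsilon)\le\exp(-\bar\nu(\varepsilon)/C)=O(\varepsilon^3),
$$
so $\mathbb Ex_{k,i}^{-2}\le C$.

Condition on everything except the variables $\eta$ of the selected points. These are independent, with density proportional to $\eta^2(1-\eta)^2$. The square root of the density of $\mathrm e^{-\xi\eta}$ is Lipschitz on $\mathbb R$, uniformly for the decay rates involved. By scaling, the conditional density $f$ of $c_{k,i}$ satisfies
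$$
\int\Big(\sqrt{f(c+t)}-\sqrt{f(c)}\Big)^2\mathrm dc\le Ct^2x_{k,i}^{-2}.\tag{5.6}
$$

Adding $w_iy_k$ to each $c_{k,i}$ changes $Y_n$ by $y_n+\sum_{k\le n}E_{n,k}y_k$. The coefficients $E_{n,k}$ depend only on the $r_{k,i}$, and $|E_{n,k}|\le\kappa_{n-k}$. The Neumann series gives a sequence $y$ for which this change equals $s$. It is dominated by the deterministic sequence $\bar y=\sum_{j\ge0}\kappa^{*j}*|s|$, and $\|\bar y\|_{\ell^2}\le2\|s\|_{\ell^2}$.

The squared Hellinger distance is subadditive over products and dominates the squared distance of the laws. By (5.6) and Jensen's inequality,
$$
D_T(s)\le C\,\mathbb E\Big(\sum_{k,i}\bar y_k^2x_{k,i}^{-2}\Big)^{1/2}\le C\|s\|_{\ell^2}.\qquad∎
$$

**Proof of Theorem 4.3(i).** A point with $u\le0$ contributes to $(S_n)_{n\ge T}$ a sequence of $\ell^2$-norm at most $|x|\mathrm e^{-\xi(T-u)}(1+1/\xi)^{1/2}$. Choose $d$ so as to remove the compensation if $p\le1$, and take $d=0$ otherwise. We use (2.1) and the identity $\xi^{-p/2}=C\int_0^\infty t^{p/2-1}\mathrm e^{-\xi t}\,\mathrm dt$ to obtain
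$$
\begin{aligned}
\mathbb E\Big(\sum_{n\ge T}(S_n-d_n)^2\Big)^{p/2}&\le C\int\xi^{-1}(1+\xi^{-p/2})\,\mathrm e^{-p\xi T}\,\pi(\mathrm d\xi)\\
&\le CR(pT)+C\int_0^\infty t^{p/2-1}R(pT+t)\,\mathrm dt\le CT^{p/2-a}.
\end{aligned}
$$
Since $D_T\le1$, the claim follows from Proposition 5.6 and Lemma 5.1. ∎

**Proof of Theorem 4.3(ii).** Put $\gamma=a/b<1/2$ and fix $p$ with $b/2<p<\min(1,b)$. We construct a statistic that locates the level of $n$ observations to within $n^{-\gamma}$.

*Step 1: the influence of old points.* Let $Z$ be the contribution to $X$ of the points born in a given subinterval of $(-\infty,0]$. We claim that, for each $n$, there is a deterministic $d$ with
$$
\mathbb E\max_{n<t\le2n}|Z_t-d_t|^p\le Cn^{-\gamma p}.\tag{5.7}
$$
Let $w=|x|\mathrm e^{-\xi(n/2-u)}$. Since $\bar\nu(\varepsilon)\le C\varepsilon^{-b}$ for all $\varepsilon>0$,
$$
\mathfrak m(u\le0,\ w>\varepsilon)\le C\varepsilon^{-b}R(bn/2)\le C(\varepsilon n^{\gamma})^{-b}.
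$$
By (2.1), the sum of $w$ over the points with $w>n^{-\gamma}$ has $p$th moment at most $Cn^{-\gamma p}$. This sum bounds their uncompensated contribution.

Over the remaining points, $\int w^2\,\mathrm d\mathfrak m\le Cn^{-2\gamma}$. Their compensated contribution thus has $L^2$-norm at most $Cn^{-\gamma}$ at time $n$. Each later increment has $L^2$-norm at most $Cn^{-\gamma-1}$, because $\xi\mathrm e^{-\xi n/2}\le1/n$. This proves (5.7).

*Step 2: the statistic.* Call $M:\mathbb R^n\to\mathbb R$ a *location statistic* if it is non-decreasing in each coordinate and $M(y_1+t,\dots,y_n+t)=M(y)+t$. Such a map is $1$-Lipschitz for the maximum norm.

Fix an odd $g>4/p$ and let $m$ be a multiple of $g$. Let $\Phi:\mathbb R^m\to\mathbb R$ be the average of the medians of $m/g$ disjoint groups of $g$ arguments. If $\zeta_1,\dots,\zeta_m$ are i.i.d. with $\mathbb E|\zeta_1|^p=\epsilon$, a median exceeds $t$ in modulus with probability at most $2^g(\epsilon t^{-p})^{g/2}$. Its second moment is therefore at most $C\epsilon^{2/p}$, and
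$$
\mathbb E|\Phi(\zeta)-\mathbb E\Phi(\zeta)|^p\le C_0m^{-p/2}\epsilon,
$$
with $C_0$ independent of $m$. As $\gamma<1/2$, we can fix $m$ with $C_0m^{-p/2}\le\frac12(2m)^{-\gamma p}$.

Let $n_j=(2m)^j$. We define location statistics $M_j$ on $\mathbb R^{n_j}$ recursively, starting from the identity, and put
$$
\epsilon_j=\mathbb E\big|M_j\big((Y_t)_{n_j<t\le2n_j}\big)\big|^p .
$$
Divide $(n_{j+1},2n_{j+1}]$ into $m$ stretches of length $2n_j$. On the second half of a stretch, $Y$ is the sum of two terms. The first comes from the points born in the stretch, and these first terms are i.i.d. copies of $(Y_t)_{n_j<t\le2n_j}$. The second is covered by (5.7).

To obtain $M_{j+1}$, subtract the centering from (5.7) on each second half and apply $M_j$. Then apply $\Phi$ to the $m$ results, and subtract the mean that $\Phi$ has when only the i.i.d. terms are present. This is again a location statistic. The Lipschitz property gives
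$$
\epsilon_{j+1}\le\tfrac12(2m)^{-\gamma p}\epsilon_j+Cm\,n_j^{-\gamma p},
$$
and therefore $\epsilon_j\le Cn_j^{-\gamma p}$.

Let $n=n_j$. One more application of (5.7), together with stationarity, yields location statistics $U$ of $(X_t)_{-n<t\le0}$ and $V$ of $(X_t)_{n<t\le2n}$ with
$$
\mathbb E|U|^p+\mathbb E|V|^p\le Cn^{-\gamma p}.\tag{5.8}
$$

*Step 3: one slow point is seen from both sides.* For $K\ge1$ let
$$
B=\{\xi\le1/n,\ -2n<u\le-n,\ |x|>Kn^{-\gamma}\},\qquad\delta=\tfrac12\mathrm e^{-4}Kn^{-\gamma}.
$$
For fixed $K$ and large $n$, we have $\mathfrak m(B)\asymp K^{-b}$ with constants independent of $K$. By (5.8), each of the events $\{|U|\ge\delta\}$ and $\{|V|\ge\delta\}$ has probability at most $CK^{-p}$.

Adding a point in $B$ moves all $X_t$ with $-n<t\le2n$ in the same direction by at least $2\delta$. It therefore does the same to $U$ and $V$. Considering configurations with exactly one point in $B$, we find for large $K$ that
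$$
\mathbb P(|U|\ge\delta,\ |V|\ge\delta)\ge\mathfrak m(B)\,\mathbb P\big(N(B)=0,\ |U|<\delta,\ |V|<\delta\big)\ge K^{-b}/C .
$$
Thus $\alpha(n_j)\ge K^{-b}/C-CK^{-2p}$ for all large $j$. Since $2p>b$, the right-hand side is positive for a sufficiently large fixed $K$, and so $\alpha(n)$ does not tend to zero. ∎

## References

[1] Barndorff-Nielsen, O.E. (2001). Superposition of Ornstein–Uhlenbeck type processes. *Theory Probab. Appl.* **45** 175–194.

[2] Barndorff-Nielsen, O.E. and Stelzer, R. (2011). Multivariate supOU processes. *Ann. Appl. Probab.* **21** 140–182.

[3] Barndorff-Nielsen, O.E. and Stelzer, R. (2013). The multivariate supOU stochastic volatility model. *Math. Finance* **23** 275–296.

[4] Bradley, R.C. (2007). *Introduction to Strong Mixing Conditions*, Vols. 1–3. Heber City, UT: Kendrick Press.

[5] Craig, W. and Simon, B. (1983). Log Hölder continuity of the integrated density of states for stochastic Jacobi matrices. *Comm. Math. Phys.* **90** 207–218.

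[6] Curato, I.V. and Stelzer, R. (2019). Weak dependence and GMM estimation of supOU and mixed moving average processes. *Electron. J. Stat.* **13** 310–360.

[7] Fuchs, F. and Stelzer, R. (2013). Mixing conditions for multivariate infinitely divisible processes with an application to mixed moving averages and the supOU stochastic volatility model. *ESAIM Probab. Stat.* **17** 455–471.

[8] Geiger, B.C. and Koch, T. (2019). On the information dimension of stochastic processes. *IEEE Trans. Inform. Theory* **65** 6496–6518.

[9] Gorodetskii, V.V. (1977). On the strong mixing property for linear sequences. *Theory Probab. Appl.* **22** 411–413.

[10] Grahovac, D., Leonenko, N.N. and Taqqu, M.S. (2019). Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes. *Stochastic Process. Appl.* **129** 5113–5150.

[11] Marquardt, T. and Stelzer, R. (2007). Multivariate CARMA processes. *Stochastic Process. Appl.* **117** 96–120.

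[12] Masuda, H. (2004). On multidimensional Ornstein–Uhlenbeck processes driven by a general Lévy process. *Bernoulli* **10** 97–120.

[13] Pham, T.D. and Tran, L.T. (1985). Some mixing properties of time series models. *Stochastic Process. Appl.* **19** 297–303.

[14] Rousseeuw, P.J. and Bassett, G.W. (1990). The remedian: A robust averaging method for large data sets. *J. Amer. Statist. Assoc.* **85** 97–104.

[15] Schlemm, E. and Stelzer, R. (2012). Multivariate CARMA processes, continuous-time state space models and complete regularity of the innovations of the sampled processes. *Bernoulli* **18** 46–63.

[16] Stelzer, R., Tosstorff, T. and Wittlinger, M. (2015). Moment based estimation of supOU processes and a related stochastic volatility model. *Stat. Risk Model.* **32** 1–24.

[17] Vetterli, M., Marziliano, P. and Blu, T. (2002). Sampling signals with finite rate of innovation. *IEEE Trans. Signal Process.* **50** 1417–1428.
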